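# Normalized potentials of harmonic two-spheres by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorfmeister and Wang proved that every harmonic map from $S^2$ to a Riemannian or pseudo-Riemannian symmetric space comes from a meromorphic normalized potential. We give a short direct proof. A geometric series reduces the factorization of the extended frame to a finite square system of linear equations with holomorphic coefficients, and Cramer's rule solves this system. The proof uses no loop group decomposition theorem, determinant line bundle, Fredholm theory or $\bar\partial$-problem.

## 1. Introduction

The global result behind the loop group description of Willmore two-spheres in [DW] is the following.

> **Theorem** (Dorfmeister–Wang [DW, Theorem 3.11]). Every harmonic map from $S^2$ to any Riemannian or pseudo-Riemannian symmetric space $G/K$ admits an extended frame with at most two singularities, and it admits a global meromorphic extended frame. In particular, it can be obtained from a meromorphic normalized potential.

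### Previous proofs

The proof in [DW] applies the theorem of Dorfmeister, Pedit and Wu [DPW] on two charts of $S^2$ and glues the results. The difficulty lies in the quoted theorem, which says that an extended frame splits as $F=F_-F_+$ off a discrete set and that $F_-$ has only poles on that set.

The proof in [DPW] rests on the Birkhoff decomposition of twisted loop groups and on the determinant line bundle over an infinite-dimensional Grassmannian [PS]. In [DW], the required Birkhoff decomposition is deduced from the one for algebraic loop groups, by completion and by projection from the simply connected cover. The later accounts [DW2, DW3] quote these results.

A second route can be assembled from the literature:

1. Solve a loop-valued $\bar\partial$-problem to make the frame locally holomorphic ([DPW, Appendix], [APW, §3.1]).
2. Apply the analytic Fredholm theorem, or Malgrange's theorem on families of bundles over $\mathbb P^1$ [Mal]. The latter has an elementary proof due to Bolibruch, which goes through factorization near the identity, reduction to rational matrices and an induction (see [Mil, §3]).
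3. Show that the resulting matrix factors lie in the twisted loop group.

### What is new

The contribution of this paper is a simpler proof, which includes the part of [DPW] that [DW] quotes.

Lemma 2 replaces both the $\bar\partial$-problem and the factorization theorem. It constructs $F_-$ on the whole sphere at once, directly from smooth data. A comparison of Taylor coefficients at one point then shows that $F_-$ has the required form. The proof needs no Lie group structure on loop groups.

We do not assume that $G$ is compact or semisimple, or that the involution is inner. Section 5 draws two short consequences: finiteness of the uniton number, and the description of the potentials in the Willmore setting.

Several ingredients are classical.

- The extended solution $\Phi$ is Uhlenbeck's [Uh].
- The $\bar\partial$-invariance used in Lemma 2 underlies Segal's Grassmannian model [Se].
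- The formulation of factorization as a linear problem is standard in Wiener–Hopf theory [GK].
- Allowing a pole at $\lambda=\infty$ is the familiar device of twisting a bundle until its $H^1$ vanishes.
- Formula (7), which we prove directly, is a form of Wu's formula [Wu].

## 2. Setting and statement

**Symmetric spaces.** Let $G$ be a connected Lie group with an involution $\sigma$, and let $K$ be an open subgroup of the fixed group $G^\sigma$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the decomposition into the $\pm1$-eigenspaces of $\sigma$.

Let $G^{\mathbb C}$ be the complexification of $G$, with Lie algebra $\mathfrak g^{\mathbb C}$, holomorphic involution $\sigma$ and complex conjugation $\tau$. The homomorphism $G\to G^{\mathbb C}$ has discrete kernel, and we omit it from the notation. As in [DW], we represent $G^{\mathbb C}$ as a matrix group, not necessarily closed. After adjoining $\det^{-1}$ as an extra diagonal entry, we have $G^{\mathbb C}\subset SL_n(\mathbb C)$.

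This convention excludes no symmetric space. Our surfaces are simply connected, so we may lift the map, replace $G$ by its universal cover, and take $G^{\mathbb C}$ simply connected. Every simply connected complex Lie group has a faithful finite-dimensional holomorphic representation [Ho, Ch. XVIII].

**Loops.** Let $\mathcal A$ be the Banach algebra of series
$$u=\sum_{j\in\mathbb Z}u_j\lambda^j,\qquad u_j\in M_n(\mathbb C),\qquad \|u\|=\sum_j|u_j|<\infty,$$
where $|\cdot|$ is the operator norm and $\lambda\in S^1$. Let $P_{<N}$ and $P_{\ge N}$ be the projections that keep the indicated powers of $\lambda$. Both have norm $1$. Put
$$\mathcal A_{<N}=P_{<N}\mathcal A,\qquad \mathcal A_-=P_{<0}\mathcal A,\qquad \mathcal A_+=P_{\ge0}\mathcal A .$$
A map into $\mathcal A$ is *meromorphic* if it is locally a holomorphic $\mathcal A$-valued map divided by a scalar holomorphic function that is not identically zero.

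A loop $\gamma$ is *twisted* if $\sigma\gamma(\lambda)=\gamma(-\lambda)$. We use three groups of twisted loops, all with matrices in $\mathcal A$:

- $\Lambda G_\sigma$ consists of the loops in $G$.
- $\Lambda^+G^{\mathbb C}_\sigma$ consists of the loops that extend holomorphically to $|\lambda|<1$, with values in $G^{\mathbb C}$.
- $\Lambda^-_*G^{\mathbb C}_\sigma$ consists of the loops that extend likewise to $1<|\lambda|\le\infty$, with value $I$ at $\infty$.

**Harmonic maps.** Let $f:M\to G/K$ be a smooth map from a Riemann surface. A *frame* is a local lift $g$ of $f$ to $G$. Write
$$\alpha=g^{-1}dg=\alpha_{\mathfrak p}'+\alpha_{\mathfrak k}+\alpha_{\mathfrak p}'',$$
where the primes denote the $(1,0)$ and $(0,1)$ parts. The Levi-Civita connection of an invariant metric of any signature is the canonical connection. So the harmonic map equation $\nabla_{\bar z}f_z=0$ reads
$$d\alpha'_{\mathfrak p}+[\alpha_{\mathfrak k}\wedge\alpha'_{\mathfrak p}]=0. \tag{1}$$
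An *extended frame* is a smooth map $F$ into $\Lambda G_\sigma$ such that $g=F|_{\lambda=1}$ is a frame and
$$F^{-1}dF=\alpha_\lambda:=\lambda^{-1}\alpha'_{\mathfrak p}+\alpha_{\mathfrak k}+\lambda\alpha''_{\mathfrak p}.$$

We fix any base point $z_0$. After applying an isometry, we may assume $f(z_0)=eK$.

**Theorem 1.** *Let $M$ be $S^2$ or a simply connected domain in $\mathbb C$, and let $f:M\to G/K$ be harmonic with $f(z_0)=eK$. If $M=S^2$, choose any $q\ne z_0$ and put $U=M\setminus\{q\}$. Otherwise put $U=M$.*

**(i)** *The map $f$ has an extended frame $F:U\to\Lambda G_\sigma$ with $F(z_0)=e$.*

**(ii)** *There is a map $F_-$, meromorphic on all of $M$ and with $F_-(z_0)=I$, that takes values in $\Lambda^-_*G^{\mathbb C}_\sigma$ off its discrete set $D$ of poles and satisfies*
$$F=F_-F_+\quad\text{on }U\setminus D,\qquad F_+\in\Lambda^+G^{\mathbb C}_\sigma .$$
*Moreover $\eta:=F_-^{-1}dF_-=\lambda^{-1}\xi$, where $\xi$ is a $\mathfrak p^{\mathbb C}$-valued meromorphic $1$-form on $M$, holomorphic off $D$.*

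**(iii)** *The map $f$ is obtained from $\eta$ by the DPW procedure. That is, the solution $F_-$ of $dF_-=F_-\eta$, $F_-(z_0)=I$, has a continuous Iwasawa splitting*
$$F_-=\tilde F\,\tilde V,\qquad \tilde F\in\Lambda G_\sigma,\quad \tilde V\in\Lambda^+G^{\mathbb C}_\sigma,\quad \tilde F(z_0)=e,$$
*on the dense set $U\setminus D$, and every such splitting gives $f=\tilde F|_{\lambda=1}K$ there.*

The map $F_-$ is the *meromorphic extended frame*, and $\eta$ is the *normalized potential*. The case $M=S^2$ gives all the assertions of [DW, Theorem 3.11], with a frame that is singular at no more than one point.

## 3. The factorization lemma

**Lemma 2.** *Let $M$ be a connected Riemann surface, and let $\Phi:M\to\mathcal A$ be smooth with*
$$\det\Phi=1,\qquad \Phi(z_0)=I,\qquad \Phi^{-1}\Phi_{\bar z}\in\mathcal A_+ .$$
*Then there is a unique meromorphic map $X:M\to I+\mathcal A_-$ such that, off its poles, $\det X=1$ and $X^{-1}\Phi\in\mathcal A_+$. It is holomorphic at $z_0$, and $X(z_0)=I$.*

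*Proof.* It suffices to solve the linear problem
$$X\in I+\mathcal A_-,\qquad \Phi^{-1}X\in\mathcal A_+ . \tag{2}$$
Indeed, (2) implies that $\det X=\det(\Phi^{-1}X)$ has constant term $1$ and contains neither positive nor negative powers of $\lambda$. So $\det X=1$. Taking adjugates gives $X^{-1}\in I+\mathcal A_-$ and $X^{-1}\Phi\in\mathcal A_+$. If $Y$ also solves (2) at a point, then at that point
$$X^{-1}Y=(X^{-1}\Phi)(\Phi^{-1}Y)\in(I+\mathcal A_-)\cap\mathcal A_+=\{I\}.$$
This proves uniqueness.

As $N\to\infty$, the continuous functions $\|P_{\ge N}\Phi\|$ decrease to $0$, hence do so uniformly on compact sets. If $M$ is compact, we can therefore fix $N\ge1$ with
$$\|\Phi^{-1}\|\,\|P_{\ge N}\Phi\|<1\quad\text{on }M. \tag{3}$$
If $M$ is not compact, we argue on each relatively compact connected open set containing $z_0$, and the solutions agree by uniqueness. So we may assume (3).

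Define
$$L_z:\mathcal A_{<N}\to\mathcal A_-,\qquad L_zu=P_{<0}\big(\Phi(z)^{-1}u\big),\qquad E_z=\ker L_z .$$
The operators $L_z$ depend smoothly on $z$. Problem (2) asks for $X\in E_z$ with $P_{\ge0}X=I$.

*(a) Each $L_z$ has a bounded right inverse.* For $v\in\mathcal A_-$ we have
$$L_zP_{<N}(\Phi v)=v-P_{<0}\big(\Phi^{-1}P_{\ge N}(\Phi v)\big).$$
Since $v$ contains only negative powers, $\|P_{\ge N}(\Phi v)\|\le\|P_{\ge N}\Phi\|\,\|v\|$. By (3), the operator $v\mapsto L_zP_{<N}(\Phi v)$ differs from the identity by an operator of norm less than $1$. The geometric series inverts it, which proves (a).

*(b) The spaces $E_z$ vary holomorphically.* Fix $p\in M$ and a bounded right inverse $R$ of $L_p$. For $z$ near $p$ the operator $L_zR$ is invertible, and
$$S_z=1-R(L_zR)^{-1}L_z$$
is the projection of $\mathcal A_{<N}$ onto $E_z$ along the fixed closed subspace $C=\operatorname{im}R$. Thus $E_p$ and $E_z$ are both complements of $C$, and $S_z:E_p\to E_z$ is an isomorphism.

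Let $u\in E_p$ and put $s(z)=S_zu$. Since $s-u\in C$, we have $s_{\bar z}\in C$. On the other hand, $s=\Phi w$ with $w$ smooth and $\mathcal A_+$-valued, so
$$\Phi^{-1}s_{\bar z}=(\Phi^{-1}\Phi_{\bar z})\,w+w_{\bar z}\in\mathcal A_+ .$$
Hence $s_{\bar z}\in E_z\cap C=\{0\}$, and $s$ is holomorphic.

*(c) Cramer's rule.* Since $\Phi(z_0)=I$, the space $E_{z_0}$ consists of the matrix polynomials in $\lambda$ of degree less than $N$. By (b) and the connectedness of $M$, every $E_z$ has the same dimension $Nn^2$. The maps $S_z$ are then local trivializations of a holomorphic vector bundle $E\subset M\times\mathcal A$ of that rank.

The holomorphic bundle map
$$P_{\ge0}:E\longrightarrow M\times E_{z_0}$$
is given locally by square matrices, and it is the identity over $z_0$. Its determinant therefore vanishes only on a discrete set, which does not contain $z_0$. By Cramer's rule, the preimage $X$ of the constant section $I$ is a meromorphic section of $E$ with $X(z_0)=I$. It solves (2) off its poles. $\square$

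## 4. Proof of Theorem 1

**Step 1: the extended frame.** For any local frame $g$, the curvature $d\alpha_\lambda+\frac12[\alpha_\lambda\wedge\alpha_\lambda]$ involves only $\lambda^{-1}$, $1$ and $\lambda$. The coefficients of $\lambda^{\mp1}$ vanish by (1) and its conjugate. The remaining coefficient vanishes because $\alpha_1=g^{-1}dg$ is flat. So $\alpha_\lambda$ is flat for all $\lambda\in\mathbb C^*$.

The form $\beta=\operatorname{Ad}(g)\alpha_{\mathfrak p}$ does not depend on the frame. Hence
$$\omega_\lambda=(\lambda^{-1}-1)\beta'+(\lambda-1)\beta''$$
is defined on all of $M$. It is flat, because
$$\operatorname{Ad}(g^{-1})\,\omega_\lambda+g^{-1}dg=\alpha_\lambda. \tag{4}$$
Since $M$ is simply connected, the problem
$$\Phi^{-1}d\Phi=\omega_\lambda,\qquad\Phi(z_0)=I$$
has a smooth solution $\Phi:M\times\mathbb C^*\to G^{\mathbb C}$, holomorphic in $\lambda$. For $|\lambda|=1$ the form $\omega_\lambda$ is $\mathfrak g$-valued, and we solve the problem in $G$. Note that $\Phi|_{\lambda=1}=e$.

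By Cauchy's estimates, the $j$-th Laurent coefficient of $\Phi$, and each of its derivatives, is locally uniformly $O(2^{-|j|})$. So $\Phi$ is smooth as a map $M\to\mathcal A$.

Since $U$ is contractible, $f$ has a frame $g$ on $U$ with $g(z_0)=e$. Put $F=\Phi g$. By (4), $F^{-1}dF=\alpha_\lambda$. Since $\sigma\alpha_\lambda=\alpha_{-\lambda}$ and $F(z_0)=e$, uniqueness of solutions shows that $F$ is twisted. This proves (i).

**Step 2: the splitting.** The $(0,1)$-part of $\omega_\lambda$ contains no negative power of $\lambda$, so Lemma 2 applies to $\Phi$. Put $F_-=X$, and let $D$ be its set of poles. The sets $M\setminus D$ and $U\setminus D$ are connected. On $U\setminus D$ we have
$$F_+:=F_-^{-1}F=(X^{-1}\Phi)\,g\in\mathcal A_+,\qquad \det F_+=1 .$$
As $F_-^{-1}$ is the adjugate of $F_-$, the form $\eta=F_-^{-1}dF_-$ is meromorphic on $M$, holomorphic off $D$, and $\mathcal A_-$-valued.

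**Step 3: the potential.** In a local coordinate $z$, write
$$\eta=h\,dz,\qquad a=\alpha_{\mathfrak k}(\partial_z),\qquad b=\alpha_{\mathfrak p}(\partial_z).$$
Then $F_z=F(a+\lambda^{-1}b)$. Differentiating $F=F_-F_+$ gives
$$hF_++\partial_zF_+=F_+(a+\lambda^{-1}b). \tag{5}$$

Centre the coordinate at $z_0$. To a smooth germ $u$ associate the formal power series
$$\hat u=\sum_{j\ge0}(\partial_z^ju)(0)\,\frac{z^j}{j!}.$$
This operation respects sums, products and $\partial_z$.

From $F(0)=I$ and $F_z=F(a+\lambda^{-1}b)$, induction on $j$ shows that the coefficients of $\hat F$ contain no positive powers of $\lambda$. The same holds for the series of $F_-^{-1}\in I+\mathcal A_-$, and hence for the series $W=\widehat{F_+}$ of the product $F_-^{-1}F$. But $F_+\in\mathcal A_+$, so $W$ is independent of $\lambda$. Also $W(0)=I$.

Since $h$ contains only negative powers of $\lambda$, the formal version of (5) separates into
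$$W_z=W\hat a,\qquad \hat h=\lambda^{-1}W\hat b\,W^{-1}. \tag{6}$$
The first equation gives $\partial_z(WyW^{-1})=W(y_z+[\hat a,y])W^{-1}$ for every matrix power series $y$. Differentiating the second equation $j$ times and using $[\mathfrak k,\mathfrak p]\subset\mathfrak p$, we obtain
$$h^{(j)}(0)=\lambda^{-1}\big((\partial_z+\operatorname{ad}a)^jb\big)(0)\ \in\ \lambda^{-1}\mathfrak p^{\mathbb C}. \tag{7}$$
As $h$ is holomorphic, $\eta$ takes values in the finite-dimensional subspace $\lambda^{-1}\mathfrak p^{\mathbb C}$ near $z_0$. By the identity theorem it does so on all of $M\setminus D$. Thus $\eta=\lambda^{-1}\xi$, with $\xi$ as stated in (ii).

**Step 4: the factors lie in the right groups.** Along any path in $M\setminus D$ starting at $z_0$, the map $F_-$ solves
$$dF_-=F_-\,\lambda^{-1}\xi,\qquad F_-(z_0)=I .$$
This is an ordinary differential equation in $G^{\mathbb C}$. It depends holomorphically on $\lambda^{-1}\in\mathbb C$ and is trivial at $\lambda=\infty$. Applying $\sigma$ to it replaces $\lambda$ by $-\lambda$. Hence $F_-\in\Lambda^-_*G^{\mathbb C}_\sigma$.

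For fixed $z\in U\setminus D$, it follows that $F_+=F_-^{-1}F$ is a twisted holomorphic map $\mathbb C^*\to G^{\mathbb C}$. By Step 2, it extends holomorphically to $\lambda=0$ as an invertible matrix. Then $F_+^{-1}\partial_\lambda F_+$ is entire and $\mathfrak g^{\mathbb C}$-valued, so the extension is a holomorphic map into $G^{\mathbb C}$. This proves (ii).

**Step 5: recovering $f$.** The identity $F_-=F\,F_+^{-1}$ is a splitting of the kind required in (iii). Let $F_-=\tilde F\tilde V$ be any such splitting. For fixed $z$, the loop
$$k=F^{-1}\tilde F=F_+^{-1}\tilde V^{-1}$$
takes values in $G$ on the circle and extends holomorphically to the disc. The reflection $k(\lambda)=\tau\big(k(1/\bar\lambda)\big)$ extends it to a holomorphic matrix function on $\mathbb P^1$, which is constant by Liouville's theorem. Since $G\to G^{\mathbb C}$ has discrete kernel, $k$ is also constant as a loop in $G$. Being twisted, it lies in $G^\sigma$.

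Finally, $k$ is continuous on the connected set $U\setminus D$, and $k(z_0)=e$. So $k$ takes values in $K$, and
$$\tilde F|_{\lambda=1}K=gK=f .$$
This proves (iii). $\square$

## 5. Two consequences

The first consequence is finiteness of the uniton number. For $U(n)$ this is Uhlenbeck's theorem [Uh]; see [DW1] for non-compact inner symmetric spaces. Here it follows for every symmetric space by counting zeros.

**Corollary 3.** *Let $M=S^2$, and let $d$ be the sum of the orders of the poles of $F_-$. Then $F_-$ is a polynomial in $\lambda^{-1}$ of degree at most $d$, with coefficients rational in $z$. The extended frame $F$ is a Laurent polynomial in $\lambda$.*

*Proof.* Write $F_-=\sum_{j\ge0}X_j\lambda^{-j}$. For $j\ge1$ we have $dX_j=X_{j-1}\xi$ and $X_j(z_0)=0$. By induction, $X_j$ vanishes to order at least $j$ at $z_0$. Each entry of $X_j$ is a rational function with at most $d$ poles, counted with multiplicity. Hence $X_j=0$ for $j>d$.

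It follows that $\Phi=F_-\cdot(F_-^{-1}\Phi)$ contains no power of $\lambda$ below $\lambda^{-d}$. This holds off $D$, and so everywhere by continuity. Reversing the complex structure of $S^2$ keeps $f$ harmonic and replaces $\Phi(\lambda)$ by $\Phi(\lambda^{-1})$. So the powers in $\Phi$, and hence in $F=\Phi g$, are also bounded above. $\square$

For Willmore surfaces in $S^{m+2}$, the target is $SO^+(1,m+3)/(SO^+(1,3)\times SO(m))$. The elements of $\mathfrak p^{\mathbb C}$ are the matrices
$$\begin{pmatrix}0&B\\-B^tI_{1,3}&0\end{pmatrix},\qquad B\in M_{4\times m}(\mathbb C),\quad I_{1,3}=\operatorname{diag}(-1,1,1,1).$$
Call such an element *null* if $B^tI_{1,3}B=0$. A harmonic map is *strongly conformally harmonic* if $\alpha'_{\mathfrak p}$ is null. Conformal Gauss maps of Willmore surfaces have this property [DW, §2]. The second consequence recovers [DW, Theorem 3.16], together with its version for $S^2$.

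**Corollary 4.** *For this target, the map $f$ in Theorem 1 is strongly conformally harmonic if and only if $\xi$ is null. Every null $\mathfrak p^{\mathbb C}$-valued $1$-form $\xi$ that is holomorphic near $z_0$ arises from such a map defined near $z_0$.*

*Proof.* The coefficient of $\lambda^{-1}$ in (5) gives
$$\xi=\operatorname{Ad}(F_+|_{\lambda=0})\,\alpha'_{\mathfrak p}\quad\text{on }U\setminus D.$$
The matrix $F_+|_{\lambda=0}$ is fixed by $\sigma$. So it equals $\operatorname{diag}(A_1,A_2)$ with $A_1\in O(1,3,\mathbb C)$ and $A_2\in O(m,\mathbb C)$. It acts by $B\mapsto A_1BA_2^{-1}$, which conjugates $B^tI_{1,3}B$ by $A_2$. The first assertion follows by continuity.

The second assertion follows by the usual local argument of [DPW]. Solve $dY=Y\lambda^{-1}\xi$ with $Y(z_0)=I$. Consider the multiplication of Banach Lie groups from $\Lambda G_\sigma\times\Lambda^+G^{\mathbb C}_\sigma$ to the twisted loop group of $G^{\mathbb C}$. Its differential at the identity has the bounded right inverse
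$$x\mapsto\big(x_-+\overline{x_-},\ x-x_--\overline{x_-}\big),\qquad x_-=P_{<0}x .$$
By the implicit function theorem, near $z_0$ there is a smooth map $V$ into $\Lambda^+G^{\mathbb C}_\sigma$ with $V(z_0)=I$ and $F:=YV\in\Lambda G_\sigma$.

The form $F^{-1}dF=\lambda^{-1}V^{-1}\xi V+V^{-1}dV$ is real and twisted. Its negative part is $\lambda^{-1}$ times a $(1,0)$-form. It therefore equals $\alpha_\lambda$ for $g=F|_{\lambda=1}$. Its flatness gives (1), so $f=gK$ is harmonic. Uniqueness in Lemma 2 gives $F_-=Y$. Thus $f$ has potential $\lambda^{-1}\xi$, and the first assertion applies. $\square$

## References

[APW] A. Aleman, R. Pacheco, J. C. Wood, *Harmonic maps and shift-invariant subspaces*, arXiv:1812.09379.

[DPW] J. Dorfmeister, F. Pedit, H. Wu, *Weierstrass type representation of harmonic maps into symmetric spaces*, Comm. Anal. Geom. 6 (1998), 633–668.

[DW] J. F. Dorfmeister, P. Wang, *Willmore surfaces in spheres: the DPW approach via the conformal Gauss map*, arXiv:1903.00883.

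[DW1] J. F. Dorfmeister, P. Wang, *Harmonic maps of finite uniton type into inner symmetric spaces*, arXiv:1305.2514.

[DW2] J. F. Dorfmeister, P. Wang, *Willmore surfaces in spheres via loop groups: a survey*, arXiv:2405.10831.

[DW3] J. F. Dorfmeister, P. Wang, *Algebraic harmonic maps, totally symmetric harmonic maps and a conjecture*, arXiv:2408.12487.

[GK] I. C. Gohberg, M. G. Krein, *Systems of integral equations on a half line with kernels depending on the difference of arguments*, Amer. Math. Soc. Transl. (2) 14 (1960), 217–287.

[Ho] G. Hochschild, *The Structure of Lie Groups*, Holden-Day, 1965.

[Mal] B. Malgrange, *Sur les déformations isomonodromiques. I. Singularités régulières*, in: Mathématique et Physique, Progr. Math. 37, Birkhäuser, 1983, 401–426.

[Mil] T. Milanov, *Lectures on Painlevé property for semi-simple Frobenius manifolds*, arXiv:1702.06630.

[PS] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

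[Se] G. Segal, *Loop groups and harmonic maps*, in: Advances in Homotopy Theory, London Math. Soc. Lecture Note Ser. 139, Cambridge University Press, 1989, 153–164.

[Uh] K. Uhlenbeck, *Harmonic maps into Lie groups (classical solutions of the chiral model)*, J. Differential Geom. 30 (1989), 1–50.

[Wu] H. Wu, *A simple way for determining the normalized potentials for harmonic maps*, Ann. Global Anal. Geom. 17 (1999), 189–199.
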